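# Domain Walls, Weights and Sixteen Supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all flat domain walls with sixteen supercharges in gauged maximal supergravity, in every dimension $3\le D\le 10$, for an arbitrary embedding tensor and with no ansatz for the scalars. The longest-weight rule of Bergshoeff, Riccioni and Romano produces such walls as bound states of longest weights with a common BPS condition. We prove that for $D\geq5$ there are no others. In each of $D=4$ and $D=3$ there is exactly one further family, which is $SO(4)\times SO(4)$ invariant and depends on two angles. This gives normal forms for all half-supersymmetric U-duality orbits of domain-wall charges. Some of these orbits contain no bound state of degenerate longest weights.

## 1 Introduction

The branes of string theory with 32 supercharges carry charges in representations of the U-duality group $G$. Bergshoeff, Riccioni and Romano [1] observed that the elementary half-supersymmetric branes, counted earlier in [2], are the longest weights of these representations. They also showed that for non-standard branes, those with fewer than three transverse directions, several longest weights share one BPS condition. Sums of such degenerate weights are again half-supersymmetric, and they fill several U-duality orbits. These orbits were worked out in [1] for the tensor five-branes in seven dimensions, and the general case was left open.

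This construction gives a sufficient condition for a charge to be half-supersymmetric. It does not say whether the condition is necessary. For standard branes the supersymmetric orbits are known [3], and for defect branes they were studied in [4]. Here we consider domain walls, whose charge is the embedding tensor of a gauged supergravity [5]. We ask which gaugings have a wall with sixteen supercharges, and what all these walls are.

Many examples are known. Walls in nine and eight dimensions were analysed in [6]. Those of the $CSO$ gaugings were constructed in [7], extending the Coulomb-branch flows of [8], and were interpreted as threshold bound states in [5]. Further gaugings in seven and six dimensions were examined in [9], with scalars invariant under a chosen subgroup. In four dimensions Pope and Warner [10] found a half-supersymmetric flow of the $SO(8)$ theory which is not a Coulomb-branch flow. Related flows, also in the $\omega$-deformed theories of [11], were studied in [12]. These works start from a chosen class of gaugings or of scalars.

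We make neither choice, and prove the following.

> *Up to U-duality, a half-supersymmetric flat domain wall of gauged maximal supergravity in $3\le D\le10$ is one of the following:*
>
> *(i) a threshold bound state (2.7) of degenerate longest weights, subject in $D=3$ to the condition (5.7);*
>
> *(ii) in $D=4$, a member of the twisted family (4.5);*
>
> *(iii) in $D=3$, a member of the twisted family (5.11).*
>
> *Conversely, every member of these families is a half-supersymmetric solution of a consistent gauging.*

The threshold walls in $D\geq4$, and some twisted walls such as that of [10], are known solutions. The main new statement is that the list is complete.

In section 2 we reduce the Killing spinor equations to algebraic conditions on the charge. We solve these for $D\geq5$ in section 3, for $D=4$ in section 4 and for $D=3$ in section 5. In section 6 we prove the converse and identify the gaugings. Section 7 contains the conclusions.

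## 2 Charges of half-supersymmetric walls

In this section we show that the charge of a half-supersymmetric wall moves inside a fixed linear space. We first recall the facts about gauged supergravity that we need [13–15].

We consider gaugings that have an action, including the Romans theory. Let $H$ be the R-symmetry group and write $\mathfrak g=\mathfrak h\oplus\mathfrak p$. The embedding tensor $\Theta$ lies in the representation $\mathcal R$ of Table 1. It obeys the quadratic constraint, which says that the gauge generators annihilate it. The scalars are described by $\mathcal V\in G$, and the dressed charge is $T=\mathcal V^{-1}\Theta$.

| $D$ | $H$ | $\mathcal R$ | central charge | degeneracy $n$ |
|---|---|---|---|---|
| IIA | 1 | **1** | **1** | 1 |
| 9 | $SO(2)$ | **3** + **2** | **1** | 2 |
| 8 | $U(2)$ | (**6**,**2**) + (**3**,**2**) | complex singlet | 3 |
| 7 | $USp(4)$ | **15** + **40** | **1** + **5** | 5 (tensor), 4 (vector) |
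| 6 | $USp(4)^2$ | **144** | (**4**,**4**) | 5 |
| 5 | $USp(8)$ | **351** | **36** | 6 |
| 4 | $SU(8)$ | **912** | complex **36** | 8 |
| 3 | $SO(16)$ | **1** + **3875** | **1** + **135** | 16 |

*Table 1. Domain-wall charges, with the degeneracies of [1,5]. Conjugate representations are not distinguished.*

When the form fields vanish, the fermions transform as

$$\delta\psi_\mu=D_\mu\epsilon+\tfrac12\gamma_\mu\mathcal A\,\epsilon,\qquad \delta\chi=\mathcal P_\mu\cdot\gamma^\mu\epsilon-\mathcal B\,\epsilon .\tag{2.1}$$

Here $\mathcal P_\mu\in\mathfrak p$ is the scalar current, and no non-zero element of $\mathfrak p$ acts trivially. The shifts $\mathcal A$ and $\mathcal B$ are linear in $T$, are $H$-covariant, and commute with Lorentz transformations. The gravitino mass $\mathcal A$ is the projection of $T$ on the central charge. For $D\geq4$ every component of $T$ occurs in $\mathcal A$ or in $\mathcal B$.

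By a *wall* we mean a solution with vanishing form fields, non-constant scalars $\mathcal V(r)$ and metric

$$ds^2=e^{2U(r)}dx^2_{1,D-2}+dr^2 .\tag{2.2}$$

It is *half-supersymmetric* if it has at least sixteen Killing spinors independent of $x$.

We fix the local $H$ symmetry by $\mathcal V^{-1}\mathcal V'=\mathcal P\in\mathfrak p$. The Killing spinor equations become

$$(U'\gamma_r+\mathcal A)\epsilon=0,\qquad (\mathcal P\cdot\gamma_r-\mathcal B)\epsilon=0,\qquad \epsilon'=\tfrac12U'\epsilon .\tag{2.3}$$

By the last equation the Killing spinors span a subspace $S\subset\mathbb R^{32}$ that does not depend on $r$. The Einstein equations make $U''$ a negative multiple of $|\mathcal P|^2$. Hence there is a point $r_0$ with $U'\neq0$ and $\mathcal P\neq0$, and we work at this point.

The operator $K=-\gamma_r\mathcal A/U'$ equals 1 on $S$. It anticommutes with the boost generator $\gamma_{0r}$, so it equals $-1$ on $\gamma_{0r}S$. Therefore

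$$\dim S=16,\qquad \mathbb R^{32}=S\oplus\gamma_{0r}S,\qquad K^2=1 .\tag{2.4}$$

In particular, a map that commutes with Lorentz transformations is determined by its restriction to $S$.

Let $L\subset\mathcal R$ be the space of all $T$, whether or not they obey the quadratic constraint, for which there exist $u\in\mathbb R$ and $\mathcal P\in\mathfrak p$ with

$$(u\gamma_r+\mathcal A)S=0,\qquad(\mathcal P\cdot\gamma_r-\mathcal B)S=0 .\tag{2.5}$$

By (2.4), $u$ and $\mathcal P$ are linear functions on $L$, and they determine $\mathcal A$ and $\mathcal B$ respectively. Thus for $D\geq4$ the map $L\to\mathbb R\oplus\mathfrak p$ is injective. It commutes with the stabiliser of $S$ in $H$. Replacing $K$ by $-K$ leaves $L$ unchanged and amounts to $r\to-r$.

Along the wall $T$ stays in $L$ and obeys $T'=-\mathcal P(T)\cdot T$. The wall is therefore determined by $T(r_0)$, which must satisfy the *flow condition*

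$$\mathcal P(T)\cdot T\in L .\tag{2.6}$$

The bound states of [1,5] fit into this scheme as follows. Let $\lambda_1,\dots,\lambda_n$ be the longest weights with a given BPS condition, and let $T_i$ be weight vectors normalised to have the same $\mathcal A$. Each $T_i$ gives an elementary wall, with $\mathcal P$ along $\lambda_i$ in the Cartan subalgebra. By linearity the equations close on their span:

$$T=\sum_i m_iT_i,\qquad m_i'=\tfrac14m_i\sum_j\langle\lambda_i,\lambda_j\rangle m_j,\qquad U'=-\frac{\sum_jm_j}{4(D-2)} .\tag{2.7}$$

We have set $\lambda_i^2=(3D-5)/(D-2)$ and absorbed a constant into the $T_i$. The last coefficient is fixed by the elementary wall, for which $e^U\propto|r|^{1/(3D-5)}$. We call (2.7) a *threshold wall*.

For $D\geq4$ the $T_i$ span the diagonal matrices in the symmetric tensor representation of a subgroup $SL(n,\mathbb R)\subset G$. Every such matrix defines a consistent gauging, with gauge group $CSO(p,q,n-p-q)$, and (2.7) solves its field equations [5,7,9]. The central charge contains no symmetric traceless tensor of $SO(n)$. So $\mathcal A$ depends only on the trace, $S$ is $SO(n)$ invariant, and

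$$\mathrm{Sym}^2\mathbb R^n\subset L .\tag{2.8}$$

## 3 Walls in five and more dimensions

In this section we show that for $D\geq5$ every half-supersymmetric wall is a threshold wall. We check that $K$ is conjugate, up to sign, to that of an elementary wall, and that $\dim L\le n(n+1)/2$. Then (2.8) is an equality, and an $SO(n)$ rotation brings $T(r_0)$ to the form (2.7).

We begin with $D=7$, which shows the mechanism. Let $\Gamma_a$ be the gamma matrices of $SO(5)$. Then $\mathcal A=k_0+k^a\Gamma_a$, and $K^2=1$ requires $k_0k^a=0$. There are two cases.

- If $k^a=0$, the BPS condition is that of a tensor wall. Since $\dim\mathfrak p=14$, we have $\dim L\le15$.
- If $k_0=0$, we rotate to $\gamma_r\epsilon=\Gamma_5\epsilon$, the condition of a vector wall. The current $\mathcal P^{ab}$ is symmetric and traceless, and (2.5) gives $\mathcal B^a\propto\mathcal P^{ab}\Gamma_b\Gamma_5$. Hence $\mathrm{tr}\,\mathcal B^a\propto\mathcal P^{a5}$. The **5** occurs only once in **15** + **40**, so by Schur's lemma $\mathcal P^{a5}$ is a fixed multiple of $u\,\delta^{a5}$. What remains is $u$ and a symmetric traceless $4\times4$ matrix, so $\dim L\le10$.

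These are the required bounds for $n=5$ and $n=4$.

In $D=6$, $\mathcal A$ is a quaternionic $2\times2$ matrix. The condition $K^2=1$ makes it proportional to a unitary one, which $H$ rotates to the identity. The current $\mathcal P^{ab}$ is a general $5\times5$ matrix, and (2.5) gives $\mathcal B^a\propto\mathcal P^{ab}\Gamma_b$. The (**4**,**4**) occurs once in the **144**, so $\mathcal B^a\Gamma_a$ is a fixed multiple of $u\,\mathbb 1$. Thus $\mathcal P$ is symmetric with trace fixed by $u$, and $\dim L\le15$.

In $D=5$, $\mathcal A$ is proportional to a generator $J$ of $USp(8)$. The condition $K^2=1$ makes $J$ conjugate to the generator with centraliser $U(4)$. Equation (2.5) gives $\mathcal B^{l,ijk}\propto J^l{}_m\mathcal P^{mijk}$. This tensor lies in the **315**, so its totally antisymmetric part vanishes. That is, $J$ annihilates $\mathcal P$. The $J$-neutral part of the **42** has dimension $36-16=20$, so $\dim L\le21$.

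In $D=8$ the $U(1)$ factor of $H$ removes the phase of $\mathcal A$, and $S$ is $SU(2)$ invariant. The space $\mathbb R\oplus\mathfrak p$ consists of one **5** and singlets. The only singlets in $\mathcal R$ are the components of $\mathcal A$, whose phase is fixed on $L$. So $\dim L\le6$.

In $D=9$, $\mathcal A$ is a real singlet and $S$ is $SO(2)$ invariant. The charges in $\mathbb R\oplus\mathfrak p$ are $0$ and $\pm2$, while the doublet in $\mathcal R$ has charges $\pm1$. So $L$ lies in the triplet. In $D=10$ there is nothing to prove.

The longest-weight construction is therefore complete for $D\geq5$. In lower dimensions $L$ is larger than the space of threshold charges, and the flow condition is needed.

## 4 Walls in four dimensions

In this section we show that the flow condition has exactly two branches of solutions.

The charge consists of the $SU(8)$ tensors $A^{ij}$ and $B_i{}^{jkl}$, usually called $A_1$ and $A_2$. They enter (2.1), with real coefficients, as $A^{ij}\gamma_\mu\epsilon_j$ and $B_l{}^{ijk}\epsilon^l$, and the current enters as $\mathcal P_\mu^{ijkl}\gamma^\mu\epsilon_l$. An element $Y\in\mathfrak p$ is a four-form with $\bar Y=*Y$. It acts by [14]

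$$\begin{aligned}\delta_YA^{ij}&=\tfrac13\bar B^{(i}{}_{klm}Y^{j)klm},\\ \delta_YB_i{}^{jkl}&=2\bar A_{im}Y^{mjkl}+3Y^{mn[jk}\bar B^{l]}{}_{imn}+Y^{mnp[j}\delta^k_i\bar B^{l]}{}_{mnp}.\end{aligned}\tag{4.1}$$

The condition $K^2=1$ says that $A$ is proportional to a symmetric unitary matrix. An $SU(8)$ rotation turns this into a multiple of $\delta^{ij}$, but a phase $\vartheta$ remains. Then $\gamma_r\epsilon_i=\pm e^{-i\vartheta}\epsilon^i$ on $S$, and $L$ consists of

$$A^{ij}=w\,e^{i\vartheta}\delta^{ij},\qquad B_i{}^{jkl}=e^{-i\vartheta}P^{ijkl},\qquad P=P_++iP_- .\tag{4.2}$$

Here $w$ is real and $P$ is a fixed real multiple of $\mathcal P$. The real forms $P_+$ and $P_-$ are self-dual and anti-self-dual. We may still use $SO(8)$ and the element

$$g=e^{i\pi/8}\,\mathrm{diag}(-1,1,\dots,1)\in SU(8),$$

which shifts $\vartheta$ by $\pi/4$ and exchanges the roles of $P_+$ and $P_-$.

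We now set $Y=P$ in (4.1). Complex self-duality gives $P^{iklm}\bar P_{jklm}\propto\delta^i_j$. So $\delta A$ has the form (4.2), and the last term of $\delta B$ vanishes. The first term of $\delta B$ also has the form (4.2). The flow condition therefore says that

$$e^{2i\vartheta}P^{mn[jk}\bar P^{l]imn}\quad\text{is a complex self-dual four-form.}\tag{4.3}$$

Regard $P_\pm$ as symmetric operators on $\Lambda^2\mathbb R^8$, so that

$$P\bar P=P_+^2+P_-^2-i[P_+,P_-].$$

Antisymmetrising three indices sends a symmetric operator to its four-form part. The antisymmetric operators form the irreducible $GL(8)$ representation of Young shape $(2,1,1)$. On these the same operation is injective, and its image has no four-form part. Thus (4.3) requires $[P_+,P_-]=0$.

Let $P_\pm\circ P_\pm$ be the four-form part of $P_\pm^2$. We compute it by triality. On $\Lambda^2\mathbb R^8\cong\Lambda^2\mathbf 8_s$ the form $P_+$ acts as $X\mapsto\alpha X+X\alpha$, with $\alpha$ symmetric and traceless. Its square is

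$$X\mapsto\alpha^2X+X\alpha^2+2\alpha X\alpha .$$

In $\mathbf 8_s$ indices this has the symmetries of a Riemann tensor, so it lies in $\mathbf 1+\mathbf{35}_s+\mathbf{300}$. Up to a trace, its Ricci tensor is $6\alpha^2-2\alpha^2=4\alpha^2$. Hence $P_+\circ P_+$ is self-dual, and it vanishes exactly when $\alpha^2\propto\mathbb 1$. Such $\alpha$ have two opposite fourfold eigenvalues. Up to scale they form one orbit, that of $e^{1234}+e^{5678}$. The corresponding statements hold for $P_-$.

Condition (4.3) is therefore equivalent to

$$[P_+,P_-]=0,\qquad\sin2\vartheta\;P_+\circ P_+=0,\qquad\cos2\vartheta\;P_-\circ P_-=0 .\tag{4.4}$$

Suppose first that each non-zero $P_\pm$ has $P_\pm\circ P_\pm\neq0$. The sine and cosine cannot both vanish, so only one of $P_\pm$ is non-zero. Using powers of $g$ we reach $P_-=0$ and $\vartheta=0$. These charges form the space (2.8), the electric **36** of $SL(8,\mathbb R)$. The wall is a threshold wall.

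Otherwise we can use $g$ and $SO(8)$ to make $P_-$ a non-zero multiple of $e^{1234}-e^{5678}$. Split $\mathbb R^8=\mathbb R^4\oplus\mathbb R^4$, and let $\Lambda_\pm$ and $\Lambda'_\pm$ be the (anti-)self-dual two-forms of the two factors. Up to scale, $P_-$ has eigenvalue $+1$ on $\Lambda_+\oplus\Lambda_-'$, eigenvalue $-1$ on $\Lambda_-\oplus\Lambda'_+$, and eigenvalue $0$ on the mixed two-forms.

Under this splitting $P_+$ has $1+16+18$ components. The sixteen components with three indices in one factor map unmixed two-forms to mixed ones. The eighteen components in $\Lambda_+\wedge\Lambda'_+$ and $\Lambda_-\wedge\Lambda_-'$ exchange the eigenvalues $\pm1$. The commutator in (4.4) excludes both types, so $P_+\propto e^{1234}+e^{5678}$. We arrive at the *twisted family*

$$A^{ij}=a\,e^{i\vartheta}\delta^{ij},\qquad B=b\,e^{-i\vartheta}\big(e^{i\zeta}e^{1234}+e^{-i\zeta}e^{5678}\big),\qquad a,b\in\mathbb R .\tag{4.5}$$

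For these charges the tensor (4.3) vanishes. By (4.1), the element $Y=\frac y2(e^{i\zeta}e^{1234}+e^{-i\zeta}e^{5678})$ then fixes the angles and acts as the boost $\delta a=yb$, $\delta b=ya$. In the normalisation of (2.7) the wall equations are

$$a'=b^2,\qquad b'=ab,\qquad U'=-a .\tag{4.6}$$

For $\vartheta=\zeta=0$ this is the threshold wall with two fourfold charges $a\pm b$. By the first case above, a twisted wall is a threshold wall only if $P_-=\sin2\vartheta=0$ or $P_+=\cos2\vartheta=0$.

## 5 Walls in three dimensions

In three dimensions part of the charge is absent from (2.1), so we must also use the quadratic constraint. We show that the outcome is again a threshold branch and a twisted branch.

### 5.1 The charge and its constraints

The charge consists of a symmetric matrix $A^{IJ}$, a gamma-traceless vector-spinor $B^I$ and a four-form $F$ of $SO(16)$. The first two are the fermion shifts, and $\mathfrak p$ is a chiral spinor. We take the $\Gamma^I$ real and symmetric, identify forms with Clifford elements, and write $\langle\,,\rangle$ for the spinor inner product.

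The condition $K^2=1$ and (2.5) show that $L$ consists of

$$A=w\,\eta,\qquad B^I=\eta^{IJ}\Gamma^JP,\qquad F\ \text{arbitrary},\tag{5.1}$$

where $\eta^2=\mathbb 1$ and $P$ is a fixed multiple of $\mathcal P$. At $r_0$ both $w$ and $P$ are non-zero, so $\Gamma^IB^I=0$ gives $\mathrm{tr}\,\eta=0$. Thus the singlet in $\mathcal R$ vanishes, and $\mathbb R^{16}=V\oplus V'$ splits into eight-dimensional eigenspaces with $\eta=+1$ and $\eta=-1$.

Primed indices refer to $V'$, and $F^{(k,l)}$ is the part of $F$ with $l$ primed indices. We write $P=P_s+P_c$, where $P_s\in(\mathbf 8_s,\mathbf 8_s)$ and $P_c\in(\mathbf 8_c,\mathbf 8_c)$ are regarded as $8\times8$ matrices.

An element $Y\in\mathfrak p$ acts on the **3875** by

$$\begin{aligned}\delta_YA^{IJ}&=\tfrac18\langle Y,\Gamma^{(I}B^{J)}\rangle,\qquad \delta_YF^{IJKL}=\tfrac18\langle Y,\Gamma^{[IJK}B^{L]}\rangle,\\ \delta_YB^I&=A^{IJ}\Gamma^JY+\big(\iota_IF-\tfrac14\Gamma^IF\big)Y,\end{aligned}\tag{5.2}$$

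where $\iota_IF=\frac12[\Gamma^I,F]$. The gauge generator associated with $X\in so(16)$ is $T(X)=Z+Y$, with

$$Z^{IJ}=\{A,X\}^{IJ}-F^{IJKL}X^{KL},\qquad Y=-\tfrac12X^{IJ}\Gamma^IB^J .\tag{5.3}$$

These are the formulae of [15] in a different normalisation, and they can be checked as follows. Each term is the only covariant one of its type, so only the coefficients are in question.

The subalgebra $so(V)\oplus so(V')\oplus(\mathbf 8_s,\mathbf 8_s)$ is $so(8,8)$. The **3875** contains its representation

$$\mathbf{135}=(\mathbf 1,\mathbf 1)+(\mathbf{35}_s,\mathbf 1)+(\mathbf 1,\mathbf{35}_s)+(\mathbf 8_s,\mathbf 8_s),$$

and each of these summands occurs once in the **3875**. The **135** therefore consists of the charges (5.1) with $P=P_s$ and $F=\phi+\phi'$. Here $\phi$ and $\phi'$ are four-forms on $V$ and $V'$ that act as symmetric traceless matrices on $\mathbf 8_s$ and annihilate $\mathbf 8_c$. Put

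$$\theta=\begin{pmatrix}N_1&C\\C^T&N_2\end{pmatrix},\qquad N_1=w+\tfrac12\phi,\qquad N_2=w-\tfrac12\phi',\qquad C=P_s ,\tag{5.4}$$

and $\hat\theta=\theta\,\mathrm{diag}(\mathbb 1,-\mathbb 1)$. For symmetric traceless $M$ one has $\sum_{i<j<k<l}\mathrm{tr}(M\gamma^{ijkl})\gamma^{ijkl}=16M$. With this identity (5.2) and (5.3) become

$$\delta_Y\theta=\tfrac12\left\{\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix},\theta\right\},\qquad T(X)=\{\hat\theta,X\}.$$

These are the forms required by $so(8,8)$ covariance. This fixes all coefficients, up to the normalisations of $Y$, $B$, $F$ and $T$.

We now impose the quadratic constraint $T(X)\cdot T=0$. Take first $X=x\wedge y$ with $x\in V$ and $y\in V'$. Then $\{A,X\}$ and $Y$ vanish in (5.3), so $T(X)$ is proportional to the rotation

$$R(x,y)=F(x,y,\cdot\,,\cdot\,).$$

This rotation must annihilate $A$, $B$ and $F$, which gives

$$F^{(2,2)}=0,\qquad R(x,y)\cdot P=0,\qquad R(x,y)\cdot F=0 .\tag{5.5}$$

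Next define $\Phi^{IJKL}=\langle P,\Gamma^{IJKL}P\rangle$. For $X\in so(V)$, the $km'$ component of $T(X)\cdot A=0$ reads

$$X^{ij}\big(2wF^{ijkm'}-\tfrac1{16}\Phi^{ijkm'}\big)=0 .$$

Together with the same computation for $so(V')$, this gives

$$F^{(3,1)}=\frac{\Phi^{(3,1)}}{32w},\qquad F^{(1,3)}=-\frac{\Phi^{(1,3)}}{32w}.\tag{5.6}$$

We call the sum of these two components $F_{\rm odd}$. By (5.6) it is bilinear in $P_s$ and $P_c$.

Finally we record a consequence of the flow condition. Suppose that $F_{\rm odd}=0$ and $P_s\neq0$, and let $\phi_c$ be the $\mathbf{35}_c$ part of $F^{(4,0)}$. The contributions of $P_s$ and $P_c$ to $\delta_PB^i$ have different chiralities. Every term containing $P_s$ is $\Gamma^i$ times a spinor independent of $i$, except $-\frac12\phi_c\Gamma^iP_s$. So (2.6) requires $\phi_c\Gamma^iP_s=\Gamma^i\Psi$ for some $\Psi$.

For a four-form in eight dimensions $\Gamma^i\phi_c\Gamma^i=0$, so $\Psi=0$. The $\Gamma^i$ applied to a non-zero spinor in $\mathbf 8_s$ span $\mathbf 8_c$, so $\phi_c=0$. The same argument applies to $V'$, and with $s$ and $c$ exchanged. Hence:

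$(*)$ *If $F_{\rm odd}=0$, then $P_s\neq0$ excludes both $\mathbf{35}_c$ parts of $F$, and $P_c\neq0$ excludes both $\mathbf{35}_s$ parts.*

### 5.2 Threshold walls

Suppose that one of $P_s$ and $P_c$ vanishes. Reflecting one axis in each of $V$ and $V'$ exchanges them, so we take $P_c=0$. By (5.5), (5.6) and $(*)$, the charge lies in the **135** of (5.4).

The quadratic constraint gives $[\{\hat\theta,X\},\hat\theta]=[X,\hat\theta^2]=0$ for all $X\in so(8,8)$. So $\hat\theta^2=\kappa\,\mathbb 1$ for a real number $\kappa$, that is,

$$N_1C=CN_2,\qquad N_1^2-CC^T=N_2^2-C^TC=\kappa\,\mathbb 1 .$$

By the first equation, a singular value decomposition of $C$ can be chosen that also diagonalises $N_1$ and $N_2$. Their eigenvalues agree wherever the singular value is non-zero. The remaining eigenvalues are $\pm\sqrt\kappa$, and they agree after reordering because $\mathrm{tr}N_1=\mathrm{tr}N_2$. Allowing signs in $C$, we can use rotations of unit determinant. Thus

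$$N_1=N_2=\mathrm{diag}(a_i),\qquad C=\mathrm{diag}(b_i),\qquad a_i^2-b_i^2=\kappa,\qquad i=1,\dots,8 .\tag{5.7}$$

This is a sum of the sixteen degenerate longest weights $\pm2e_i$, with coefficients $m_i^\pm=(a_i\pm b_i)/2$. The wall is a threshold wall in which the eight products $m_i^+m_i^-$ are equal.

### 5.3 The symmetry of the remaining walls

From now on $P_s$ and $P_c$ are both non-zero. We show that one can identify $V'$ with $V$, and split $V=V_1\oplus V_2$ into four-dimensional subspaces, so that $T$ is invariant under the diagonal $so(4)_1\oplus so(4)_2$.

We use one elementary fact. The spinors of $\mathbb R^4\oplus\mathbb R^4$ that are invariant under the diagonal $so(4)$ form a real plane $\Sigma$ of definite chirality. Its complexification is spanned by the empty and the filled state of the oscillators $\Gamma^a+i\Gamma^{a'}$. On $\Sigma$ the product $\Gamma^a\Gamma^{a'}$ (no sum) is a complex structure $j$ that does not depend on $a$.

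**The case $F_{\rm odd}=0$.** By (5.5) and $(*)$ we have $F=0$. For $X\in so(V)$, the equation $T(X)\cdot F=0$ becomes $\langle X\cdot P,\Gamma^{ijkl}P\rangle=0$. So $\Phi^{(4,0)}$ is $so(V)$ invariant, and hence zero. This says that $P_s$ and $P_c$ are multiples of orthogonal matrices $\hat P_s$ and $\hat P_c$.

By (5.6) also $\Phi^{(3,1)}=0$. Since $\mathbf 8_s\otimes\mathbf 8_c=V\oplus\Lambda^3V$, this means that

$$\hat P_c\,\gamma(y)\,\hat P_s^T=\gamma(oy)$$

for an isometry $o:V'\to V$. Multiplying two such relations shows that $\hat P_s$ and $\hat P_c$ intertwine the actions of $so(V')$ and $so(V)$. So $T$ is invariant under a diagonal $so(8)$, which is more than we need.

**The case $F_{\rm odd}\neq0$.** We assume $F^{(3,1)}\neq0$, since the argument is symmetric in $V$ and $V'$. By (5.5) the $R(x,y)$ span a Lie algebra $\mathfrak r\subset so(V)\oplus so(V')$ that annihilates $F$ and $P$. We use the skew-torsion holonomy theorem of Nagy and of Olmos and Reggiani [16]:

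> Let $\mathfrak k\subset so(N)$ act irreducibly, and let $t\neq0$ be a three-form with $\iota_xt\in\mathfrak k$ for all $x$. Then either $\mathfrak k=so(N)$, or $\mathfrak k$ is simple, $\mathbb R^N$ is its adjoint representation and $t$ is a multiple of its structure constants.

Decompose $V$ into irreducible $\mathfrak r$-modules. Each is preserved by every $R(x,y)$, so a component of $F^{(3,1)}$ vanishes unless its three unprimed indices lie in the same summand. Choose a summand $V_1$, of dimension $N$, for which the component in $\Lambda^3V_1\otimes V'$ is non-zero. The theorem applies to the action of $\mathfrak r$ on $V_1$.

Suppose that $V_1$ is the adjoint representation of $su(2)$ or $su(3)$. The component is then $f\otimes\nu$, where $f$ denotes the structure constants and $\nu\in V'$ is $\mathfrak r$-invariant. For $x\in V_1$, the generator $R(x,\nu)$ acts trivially on $V'$, because $F(x,\nu,y,\cdot)=\pm R(x,y)\nu=0$. These generators therefore form an $su(2)$ or $su(3)$ acting on $V_1$ alone. Under it the spinors of $so(16)$ decompose into doublets or octets, with no singlets. This contradicts $P\neq0$.

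So $\mathfrak r$ acts on $V_1$ as $so(N)$ with $4\le N\le8$. The component defines a non-zero equivariant map $V'\to\Lambda^3V_1$. For $N\geq5$ every non-zero submodule of $\Lambda^3V_1$ has dimension at least 10, which is impossible. Hence $N=4$, and the orthogonal complement $V_1'$ of the kernel is isomorphic to $\Lambda^3V_1\cong V_1$.

The $R(x,y)$ with $x\in V_1$ and $y\in V_1'$ act only on $V_1\oplus V_1'$, because both subspaces are $\mathfrak r$-invariant. They span the diagonal $so(4)_1$.

Let $V_2$ and $V_2'$ be the orthogonal complements. Invariance under $so(4)_1$ gives

$$P=\sigma_+\otimes\pi_++\sigma_-\otimes\pi_-,$$

where $\sigma_\pm$ is an orthonormal basis of $\Sigma_1$ and the $\pi_\pm$ are spinors of $V_2\oplus V_2'$ of one chirality. This spinor space is $\mathbb H\oplus\mathbb H$. The two $su(2)$ factors of $so(V_2)$ act on the two summands from the left, and those of $so(V_2')$ act from the right.

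The components of $F^{(3,1)}$ with one index in $V_1$ and two in $V_2$ vanish. By (5.6) this gives $\langle P,j\otimes\xi\,P\rangle=0$, and so $\langle\pi_+,\xi\pi_-\rangle=0$, for all $\xi\in so(V_2)$. In each copy of $\mathbb H$, the components of $\pi_+$ and $\pi_-$ are therefore linearly dependent over $\mathbb R$. A rotation of the frame of $V_2'$ makes them all real. Then $P$ is invariant under the diagonal $so(4)_2$.

By (5.6), $F_{\rm odd}$ is invariant as well. Finally, $so(4)_1$ invariance makes $F^{(4,0)}$ and $F^{(0,4)}$ combinations of the volume forms of the four subspaces. So all of $T$ is invariant, as claimed.

### 5.4 Twisted walls

It remains to solve the conditions in the invariant sector. Let $v_k$ and $v_k'$ be the volume forms of $V_k$ and $V_k'$. Let $\tau_k$ be the sum of the four monomials obtained from $v_k$ by priming one index, and $\tau'_k$ the sum obtained by priming three.

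On $\Sigma_k$ a monomial with $l$ primes acts as $vj^l$, where $v$ is symmetric, $v^2=1$ and $vj=-jv$. We choose a basis in which $v$ and $s=vj$ are the Pauli matrices $\sigma_3$ and $\sigma_1$. Then $P\in\Sigma_1\otimes\Sigma_2$ is a $2\times2$ matrix, which we write as $P=2C$. Its diagonal and off-diagonal parts are the two chiralities $P_s$ and $P_c$.

Invariance, (5.5) and (5.6) give

$$F=\sum_{k=1}^2\big[f_kv_k-f_k'v_k'+t_k(\tau_k+\tau_k')\big],\qquad t_1=\frac{\mathrm{tr}(sCC^T)}{8w},\qquad t_2=\frac{\mathrm{tr}(sC^TC)}{8w}.\tag{5.8}$$

Define the symmetric matrices

$$N_k=w+f_kv+2t_ks,\qquad N_k'=w+f_k'v+2t_ks .\tag{5.9}$$

The formulae for $t_k$ in (5.8) say that $N_1^2-CC^T$ and $N_2^2-C^TC$ are diagonal.

Let $a$ be an index in $V_k$. The operator $\Gamma^a\iota_aF$ (no sum) selects the monomials of $F$ that contain $a$. On $\Sigma_1\otimes\Sigma_2$ it equals $f_kv+t_k(3s-s)=N_k-w$. Similarly $\Gamma^{a'}\iota_{a'}F=w-N_k'$, and $F=\sum_k(N_k-N_k')$. For $Y\in\Sigma_1\otimes\Sigma_2$, equation (5.2) therefore gives

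$$\delta_YB^a=\Gamma^a\big(N_k-\tfrac14F\big)Y,\qquad\delta_YB^{a'}=-\Gamma^{a'}\big(N_k'+\tfrac14F\big)Y .\tag{5.10}$$

For $Y=P$, the flow condition requires the spinors on the right to be independent of $k$. This means

$$N_1C=CN_2,\qquad N_1'C=CN_2' .$$

Subtracting gives $d_1\sigma_3C=d_2C\sigma_3$, with $d_k=f_k-f_k'$. The non-zero diagonal part of $C$ forces $d_1=d_2$, and the non-zero off-diagonal part forces $d_1=-d_2$. Hence $N_k'=N_k$.

Since $N_1C=CN_2$, $C\neq0$ and $\mathrm{tr}N_1=\mathrm{tr}N_2$, the three matrices can be diagonalised together. There are rotations $O_1,O_2\in SO(2)$ such that

$$N_k'=N_k=O_k\begin{pmatrix}a_1&0\\0&a_2\end{pmatrix}O_k^T,\qquad C=O_1\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}O_2^T,\qquad a_1^2-b_1^2=a_2^2-b_2^2\equiv\kappa .\tag{5.11}$$

Only the last equality needs a comment. If $t_1\neq0$, then $N_1$ is not diagonal, and $N_1^2-CC^T$ can be diagonal only if its two eigenvalues coincide. The case $t_2\neq0$ is the same. If $t_1=t_2=0$, section 5.3 gave $F=\Phi^{(4,0)}=\Phi^{(3,1)}=0$, so $N_1$ and $CC^T$ are multiples of the identity.

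Equation (5.11) defines the *twisted family*. The charge is recovered from it through (5.9), the expression for $F$ in (5.8), $P=2C$ and (5.1).

We now act on this family with $Y=2\hat y$, where $\hat y=O_1\mathrm{diag}(y_1,y_2)O_2^T$. The matrices $C\hat y^T$ and $C^T\hat y$ are symmetric, so the mixed components of $\delta_YA$ vanish. The rest of (5.2) gives

$$\delta N_1=\delta N_1'=C\hat y^T,\qquad\delta N_2=\delta N_2'=C^T\hat y,\qquad\delta C=N_1\hat y .$$

Thus $Y$ fixes the two angles and acts by independent boosts $\delta a_i=y_ib_i$, $\delta b_i=y_ia_i$. Setting $Y=P$ gives the wall equations

$$a_i'=b_i^2,\qquad b_i'=a_ib_i,\qquad U'=-(a_1+a_2).\tag{5.12}$$

For $O_1=O_2=\mathbb 1$ this is the threshold wall (5.7) with each pair $(a_i,b_i)$ repeated four times. A twisted wall is a threshold wall only when $C$ is diagonal or off-diagonal, since threshold walls have a single chirality. This completes the proof that no other walls exist.

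## 6 Orbits and gaugings

In this section we show that the families found in $D=4$ and $D=3$ are realised, and we identify their gaugings.

### 6.1 Existence

We start with the quadratic constraint. In $D=4$ put $\kappa=a^2-b^2$. If $a>|b|$, a boost brings (4.5) to $A=\sqrt\kappa\,e^{i\vartheta}\mathbb 1$ and $B=0$. This is the $SO(8)_\omega$ gauging of [11] with $\omega=\vartheta$, which is consistent. At fixed angles the constraint is polynomial in $a$ and $b$, so it holds for all their values.

In $D=3$ write $m_i^\pm=(a_i\pm b_i)/2$ in both (5.7) and (5.11), so that $4m_i^+m_i^-=\kappa$. If all $m_i^\pm$ are positive, the boosts bring the charge to $A=\sqrt\kappa\,\eta$ and $B=F=0$. This is the $SO(8)\times SO(8)$ gauging of [15]. The constraint is a Laurent polynomial in $\kappa$ and the $m_i^+$ that vanishes on an open set, so it vanishes identically. The points with some $m_i^+=0$ follow by continuity.

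We next check the field equations. By construction the solutions of (2.7), (4.6) and (5.12) have sixteen Killing spinors. With vanishing form fields, the only non-trivial form-field equation says that $P$ is orthogonal to the $\mathfrak p$-part $Y$ of every gauge generator.

A gauge generator annihilates $T$, and its $\mathfrak h$-part preserves $|A|^2$, so $\delta_Y|A|^2=0$. By (4.1) and (5.2), this variation is a non-zero multiple of $w\langle Y,P\rangle$. Since $w$ is strictly monotonic, $\langle Y,P\rangle=0$ everywhere.

The Killing spinor identities [17] then give $E_{\mu\nu}\gamma^\nu\epsilon=0$ and $E\cdot\epsilon=0$ for all $\epsilon\in S$. Here $E_{\mu\nu}$ and $E\in\mathfrak p$ are the left-hand sides of the Einstein and scalar equations. The first is diagonal for the metric (2.2), so it vanishes. The second vanishes by (2.4).

The quantity $\kappa$ is constant along the wall. Up to a shift of $r$, each pair $(a,b)$ with $b\neq0$ is

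$$a=-\sqrt\kappa\,\coth(\sqrt\kappa\,r),\qquad b=\pm\frac{\sqrt\kappa}{\sinh(\sqrt\kappa\,r)},\tag{6.1}$$

continued analytically to $\kappa\le0$. In $D=4$ one has $e^U\propto1/|b|$. For $\vartheta=0$ and $\kappa>0$ this is the flow of [10].

### 6.2 The half-supersymmetric orbits

In $D=4$ we have seen that $\kappa>0$ gives $SO(8)_\omega$. For $\kappa<0$ we boost to $a=0$ and remove $\zeta$ with an element $\mathrm{diag}(e^{i\beta}\mathbb 1_4,e^{-i\beta}\mathbb 1_4)$. The result is the $\omega$-deformed $SO(4,4)$ gauging of [18]. For $\kappa=0$ we obtain contractions of these gaugings, labelled by the two angles.

For $0<\omega\le\pi/8$ the gauging $SO(8)_\omega$ is not U-dual to the electric $SO(8)$ gauging [11], which is the only $CSO$ gauging with that gauge group. These orbits are therefore half-supersymmetric, although they contain no sum of degenerate longest weights.

In $D=3$ the gauge group of (5.7) for $\kappa\neq0$ is the commutant of $\hat\theta$ in $SO(8,8)$. It is $SO(p,8-p)\times SO(p,8-p)$ for $\kappa>0$ and $SO(8,\mathbb C)$ for $\kappa<0$. These gaugings, and the method of contracting them by boosts, are due to [15,19].

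For $\kappa\neq0$ the twisted walls in $D=3$ are additional solutions of the same gaugings. To see this we use the rotation $e^a\to\cos\psi\,e^a+\sin\psi\,e^{a'}$ of the block $V_k\oplus V_k'$.

- If $\kappa>0$ and $a_1a_2>0$, we boost to $b_i=0$. The angles drop out and the gauge group is $SO(8)^2$.
- If $\kappa>0$ and $a_1a_2<0$, the same boost gives $A=B=0$. The rotation sends $v_k-v_k'$ to $\cos2\psi\,(v_k-v_k')+\frac12\sin2\psi\,(\tau_k+\tau_k')$, so it removes $O_k$. The gauge group is $SO(4,4)^2$.
- If $\kappa<0$, we boost to $a_i=0$. Then $A=F=0$ and $C$ is proportional to an orthogonal matrix. The rotation of one block fixes the components $B^I$ in that block and multiplies $C$ by a rotation in the others. The two rotations therefore make $C$ diagonal, and the gauge group is $SO(8,\mathbb C)$.

The result is collected in Table 2.

| $D$ | wall | gauge group |
|---|---|---|
| 4 to 10 | threshold | $CSO(p,q,n-p-q)$, with $n$ as in Table 1 |
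| 4 | twisted, $\kappa>0$ | $SO(8)_\omega$ |
| 4 | twisted, $\kappa<0$ | $SO(4,4)_\omega$ |
| 4 | twisted, $\kappa=0$ | contractions, given by (4.5) |
| 3 | threshold, $\kappa>0$ | $SO(p,8-p)^2$ |
| 3 | twisted, $\kappa>0$ | $SO(8)^2$ or $SO(4,4)^2$ |
| 3 | either, $\kappa<0$ | $SO(8,\mathbb C)$ |
| 3 | either, $\kappa=0$ | contractions, given by (5.7) or (5.11) |

*Table 2. All gaugings with a half-supersymmetric flat domain wall. Every such orbit occurs. We do not claim that distinct values of the parameters always give distinct orbits.*

## 7 Conclusions

We have classified the half-supersymmetric flat domain walls of gauged maximal supergravity for arbitrary charges. For $D\geq5$ the longest-weight rule of [1] has an exact converse: every such wall is U-dual to a threshold bound state of longest weights with one BPS condition. In particular, the bound states of tensor five-branes studied in [1] exhaust the seven-dimensional walls with that BPS condition.

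In $D=4$ and $D=3$ the converse fails, and the twisted families are the only exceptions. Their angles do not enter (4.6) or (5.12). Every half-supersymmetric flat wall therefore has the Einstein-frame metric of a threshold wall, even when its charge lies in a different orbit.

Our analysis assumes a gauging with an action, flat slices and Killing spinors that are constant along the wall. It does not cover trombone gaugings, curved walls or $D=2$. Nor does it address space-filling branes, for which there is no transverse flow. It would be interesting to know which brane sources support the twisted walls, and which values of the angles survive charge quantisation.
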